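# A Short Proof of Age Optimality in Multihop Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedewy, Sun, and Shroff showed that, in an interference-free multihop network with exponential transmission times, the preemptive Last-Generated, First-Served (LGFS) policy minimizes the joint age process of all nodes among all causal policies, in the sense of stochastic ordering. We give a shorter proof. We follow one packet along its route under a competing policy and observe that LGFS is at least as fresh at every stop. The theorem then follows from one chain of inequalities, for any topology, buffer sizes, and generation and arrival times. As by-products, we obtain short proofs of their two results on non-preemptive LGFS. For New-Better-than-Used (NBU) transmission times, the gap from the optimum is reduced to one mean transmission time per hop.

## I. Introduction

Monitoring and control applications need recent information at many points of a network. The usual measure of freshness is the *age of information* [2]. If the freshest packet a node has received by time $t$ was generated at time $U(t)$, its age is $\Delta(t)=t-U(t)$.

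The main theorem of Bedewy, Sun, and Shroff [1, Theorem 1] states that, with exponential transmission times, preemptive LGFS minimizes the ages at all nodes simultaneously. Their proof couples LGFS with a work-conserving competitor and shows that every event preserves the order between two network state vectors. Arrivals and deliveries have separate lemmas, and deliveries split into two cases according to which policy delivers the fresher packet. A final remark addresses competitors that idle.

In this paper, we show that the competitor's state need not be tracked. All we use about the competitor is that each packet it delivers has traveled along some route. Table I summarizes the results.

| Theorem | Transmission times | Topology | Buffers | Competitors | Result |
|---|---|---|---|---|---|
| 1 | Exponential | Any | Any | Causal | Preemptive LGFS is optimal |
| 2 | NBU | Tree | At least 1 | Causal | Non-preemptive LGFS is near-optimal |
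| 3 | Any | Any | At least 1 | Non-preemptive, work-conserving | Non-preemptive LGFS is optimal |

*Table I: Results proved here, numbered as in [1].*

### A. Our Contributions

- We prove the main theorem of [1] in full (Theorem 1). After the standard representation of exponential servers by Poisson clocks, the proof consists of one observation about a single link and one chain of inequalities. The comparison has no induction over network states and no case split on the delivered packets. It covers idling competitors without a separate argument. The whole proof is Appendix A.
- Following information hop by hop also gives a short proof of the NBU result, with a smaller gap (Theorem 2). The infeasible auxiliary policy of [1] is not needed.
- The chain used for Theorem 1 also proves the result for arbitrary transmission times (Theorem 3). An example shows that this result can fail when a buffer has size zero.

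## II. Related Work

The optimality of LGFS was proved for single-hop systems in [3] and for multihop networks in [1]. Coupling followed by an inductive comparison of states is also the method of later work on multiple flows [4]. We know of no published proof of the multihop theorem by a different argument.

A second line of work computes the age under LGFS. Building on the fake updates of [5], Yates observed that a network of preemptive memoryless servers behaves like a gossip network, in which each link copies the latest update of its origin at Poisson times [6], [7]. Nasser, Issa, and Abou-Faycal expressed the stationary age in such networks through shortest paths [8]. Maranzatto and Michelen wrote the gossip age as an optimum over time-ordered paths and related it to first passage percolation [9]. Tracing an update backward is also used for ring networks in [10]. These papers evaluate a fixed protocol and do not compare scheduling policies.

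Our proof draws on both lines. Poisson clocks are the classical device of uniformization [11], and paths through clock ticks go back to Harris's graphical construction [12]. Lemma 2 below is one half of Yates's observation, and a related fact appears inside the proof of [1, Lemma 2]. Our contribution is to apply this one inequality along the *competitor's* route. One could instead identify the LGFS state with the gossip process and then show, tick by tick, that this process dominates every policy. The route argument needs neither step.

## III. Model and Formulation

### A. Notations and Definitions

Vectors and functions are compared pointwise. A set $A\subseteq\mathbb R^n$ is *upper* if $\mathbf x\in A$ and $\mathbf y\ge\mathbf x$ imply $\mathbf y\in A$. For random vectors, $\mathbf X\le_{\rm st}\mathbf Y$ means that $\mathbb P[\mathbf X\in A]\le\mathbb P[\mathbf Y\in A]$ for every measurable upper set $A$. For processes, it means that this holds at every finite collection of times [13]. Clearly, $\mathbf X\le_{\rm st}\mathbf Y$ whenever versions of the two on a common probability space satisfy $\mathbf X\le\mathbf Y$ almost surely.

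### B. Network Model

We use the model of [1]. The network is a finite directed graph, possibly with cycles, and is empty at time $0$. Packet $l$ is generated at time $s_l\ge0$ and enters the gateway, node $0$, at time $a_{l0}\ge s_l$. These times are arbitrary, so packets may enter out of order. A packet is *fresher* than another if it was generated later.

A packet that reaches node $i$ is offered at once to every link leaving $i$. Link $(i,j)$ sends one packet at a time and has a buffer of size $B_{ij}\in\{0,1,\dots,\infty\}$. Links do not interfere. Transmission times are positive and mutually independent, with a distribution that may depend on the link.

Let $\mathcal I$ denote the graph, the buffer sizes, and the times $s_l,a_{l0}$. We fix $\mathcal I$, so all probabilities and expectations are conditional on it.

### C. Scheduling Policy

A policy decides what each link sends, when it idles or preempts, and what it discards. A preempted transmission may be resumed or replaced by a new one. The policy is *causal* if its decisions depend only on the system's history and on its own independent randomization. In particular, it learns a transmission time only when the transmission ends. Let $\Pi$ be the set of causal policies.

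An *event* is a gateway arrival, a delivery, or a scheduling action. As is implicit in the event-by-event treatment of [1], a bounded interval contains finitely many events. When events coincide, deliveries and arrivals are registered before the links act.

### D. Age Performance Metric

Let $U_{j,\pi}(t)$ be the largest generation time among the packets that have reached node $j$ by time $t$ under policy $\pi$, or $0$ if there are none. This function is non-decreasing in $t$. The age at node $j$ is
$$\Delta_{j,\pi}(t)=t-U_{j,\pi}(t),$$
and $\mathbf\Delta_\pi$ denotes the joint age process of all nodes. A measurable functional $g$ is *non-decreasing* if $\mathbf\Delta\le\mathbf\Delta'$ implies $g(\mathbf\Delta)\le g(\mathbf\Delta')$.

## IV. Main Results

### A. Exponential Transmission Times, Preemption is Allowed

**Definition 1.** Under *preemptive LGFS*, denoted by $P$, an arriving packet enters service immediately if the link is idle or is sending a less fresh packet. Transmissions are never otherwise interrupted. After a delivery, the link sends the freshest waiting packet, if there is one. The rule for buffer overflow is arbitrary.

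**Theorem 1** ([1, Theorem 1]). *Suppose that transmission times on each link $(i,j)$ are exponential with rate $\mu_{ij}$. Then, for every $\mathcal I$ and every $\pi\in\Pi$,*
$$\mathbf\Delta_P\le_{\rm st}\mathbf\Delta_\pi .$$
*Moreover, for every non-decreasing functional $g$ for which the expectations exist,*
$$\mathbb E[g(\mathbf\Delta_P)]=\min_{\pi\in\Pi}\mathbb E[g(\mathbf\Delta_\pi)].$$

*Proof sketch.* Drive both policies by the same Poisson clocks, one per link. Under $\pi$, a packet can cross a link only at a tick. Under $P$, each tick leaves the destination of the link at least as fresh as its origin was beforehand. Hence $P$ keeps up with every packet of $\pi$ along its route. The full proof is in Appendix A. ∎

**Remark 1.** The proof applies unchanged with several gateways: the route starts at the gateway where the packet entered. Random generation and arrival times that are independent of the transmission times are handled by conditioning on them.

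### B. New-Better-than-Used Transmission Times, Preemption is Allowed

**Definition 2.** A distribution with tail $\bar F(u)=\mathbb P[X>u]$ is *NBU* if $\bar F(u+w)\le\bar F(u)\bar F(w)$ for all $u,w\ge0$ [13].

**Definition 3.** Under *non-preemptive LGFS*, denoted by $Q$, a free link starts the freshest available packet and sends it to completion. When the buffer overflows, the least fresh of the waiting and arriving packets is discarded.

**Theorem 2.** *Suppose that transmission times are NBU, every $B_{ij}\ge1$, and every node other than $0$ has exactly one incoming link. Let $0=v_0,\dots,v_k=j$ be the path to node $j$, and let $X_m$ be a transmission time on $(v_{m-1},v_m)$. Then, for every $\pi\in\Pi$ and $T>0$,*
$$\frac1T\,\mathbb E\!\int_0^T\!\Delta_{j,Q}(t)\,dt\;\le\;\frac1T\,\mathbb E\!\int_0^T\!\Delta_{j,\pi}(t)\,dt+\sum_{m=1}^k\mathbb E[X_m].$$

*Proof sketch.* Consider the packets generated after a given time. In the stochastic order, they need at least one transmission time per hop under any policy, and at most two under $Q$. See Appendix B. ∎

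Taking $\limsup_{T\to\infty}$ and then the infimum over $\pi$ gives [1, Theorem 2], with the gap $\mathbb E[X_1]+2\sum_{m=2}^k\mathbb E[X_m]$ reduced to $\sum_{m=1}^k\mathbb E[X_m]$.

### C. General Transmission Times, Preemption is Not Allowed

Let $\Pi_{npwc}\subset\Pi$ consist of the policies that never preempt, never leave a link idle while a packet waits for it, and discard packets only on overflow.

**Theorem 3** ([1, Theorem 3], for nonzero buffers). *If every $B_{ij}\ge1$, then, for any transmission time distributions and every $\pi\in\Pi_{npwc}$, we have $\mathbf\Delta_Q\le_{\rm st}\mathbf\Delta_\pi$. Moreover, $Q$ minimizes $\mathbb E[g(\mathbf\Delta_\pi)]$ over $\Pi_{npwc}$ for every non-decreasing $g$ for which the expectations exist.*

*Proof.* See Appendix C. ∎

**Remark 2.** In [1], this result is stated for all buffer sizes, but it can fail when a buffer has size zero. Take the line $0\to1\to2$, with constant transmission times $1$ and $1.5$, and with $B_{01}=\infty$ and $B_{12}=0$. Let three packets have $s_l=a_{l0}=1,\,1.1,\,1.2$. Under any policy in $\Pi_{npwc}$, the first link delivers at times $2,3,4$, and the second link loses the packet that arrives at time $3$. Under $Q$ the lost packet is packet 3, while under first-come, first-served it is packet 2. The latter policy therefore has strictly smaller age at node 2 from time $5.5$ on.

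## V. Conclusion

We proved the age optimality of preemptive LGFS by checking it along the route of one packet at a time. The proof uses only the preemption rule, so the order of the waiting packets, the overflow rule, and the buffer sizes play no role. Similar hop-by-hop arguments give both results on non-preemptive LGFS, with a smaller gap in the NBU case.

## Appendix A: Proof of Theorem 1

Give each link $(i,j)$ an independent Poisson clock of rate $\mu_{ij}$. When the clock ticks, the link delivers the packet it was sending just before the tick. A tick on an idle link has no effect and is not seen by the policy. The first lemma is the standard fact that this describes the same system.

**Lemma 1.** *Under any causal policy, the clock-driven system has the same law as the original system.*

*Proof.* Condition on the policy's randomization and on the history up to an event epoch. In both systems, the times that the busy links would still need to deliver their packets are independent exponentials with rates $\mu_{ij}$. In the original system, this follows from memorylessness, since the history reveals only that each unfinished transmission time exceeds the service already given. In the clock-driven system, it is the strong Markov property of the clocks.

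The next event is the same function of the history and these remaining times in both systems. Hence the successive events have the same joint law. ∎

From now on, run $P$ and $\pi$ on the same clocks.

**Lemma 2.** *If link $(i,j)$ ticks at time $t$, then $U_{j,P}(t)\ge U_{i,P}(a)$ for every $a<t$.*

*Proof.* Let $s=U_{i,P}(a)$. We may assume $s>0$, so a packet generated at $s$ reached node $i$ at some time $a'\le a$. Just after this arrival, the link is sending a packet generated no earlier than $s$, either the newcomer or one it could not preempt. Preemption only substitutes fresher packets, so this remains true until the first tick after $a'$. That tick occurs by time $t$ and delivers such a packet to $j$. ∎

*Proof of Theorem 1.* Suppose that, under $\pi$, a copy of packet $l$ has reached node $j$ by time $t$. This copy visited nodes $0=v_0,v_1,\dots,v_k=j$ at times
$$a_{l0}=t_0<t_1<\dots<t_k\le t,$$
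where $t_m$ is a tick of link $(v_{m-1},v_m)$ for $m\ge1$. Packet $l$ also enters the gateway at time $t_0$ under $P$. Applying Lemma 2 at each hop gives
$$s_l\le U_{v_0,P}(t_0)\le U_{v_1,P}(t_1)\le\dots\le U_{v_k,P}(t_k)\le U_{j,P}(t).\tag{1}$$
Maximizing over such packets $l$ yields $U_{j,\pi}(t)\le U_{j,P}(t)$ for all $j$ and $t$.

Thus $\mathbf\Delta_P\le\mathbf\Delta_\pi$ on every sample path, and so $g(\mathbf\Delta_P)\le g(\mathbf\Delta_\pi)$. By Lemma 1, both processes have the correct laws. Since $P\in\Pi$, both assertions follow. ∎

## Appendix B: Proof of Theorem 2

We need the non-preemptive counterpart of Lemma 2. A link is *free* at an instant if it was idle or has just completed a transmission.

**Lemma 3.** *Under $Q$, suppose that $B_{ij}\ge1$ and that a packet generated at $s$ reaches node $i$ at time $a$. At the first instant $\tau\ge a$ at which link $(i,j)$ is free, it starts a packet generated no earlier than $s$.*

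*Proof.* An overflow never discards the freshest waiting or arriving packet in favor of a less fresh one. Hence a packet generated no earlier than $s$ remains available until $\tau$, when the link takes the freshest one. ∎

Fix $x\ge0$, and call a packet *recent* if it was generated after $x$. Let $H_{m,\pi}=H_{m,\pi}(x)$ be the first time a recent packet reaches $v_m$, or $\infty$ if none does. The time $h=H_{0,\pi}$ is determined by $\mathcal I$. Let $\bar F_m$ be the tail of $X_m$, and put
$$S=\sum_{m=1}^kX_m,\qquad S'=\sum_{m=1}^kX'_m,$$
where $X'_m$ is distributed as $X_m$ and all summands are independent. Steps 1 and 2 below are trivial when the starting time of a hop is infinite. Such first arrival times, and the bound on the remaining time in Step 2, also appear in [1].

*Step 1: $H_{k,\pi}\ge_{\rm st}h+S$.* Draw the durations of the transmissions of recent packets on $(v_{m-1},v_m)$ from a separate i.i.d. sequence $Y_1,Y_2,\dots$. Condition on all other randomness. This fixes $H_{m-1,\pi}$, because no $Y_r$ is used before that time.

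Take $u\ge0$ with $\bar F_m(u)>0$, and consider the run in which none of these transmissions finishes by time $H_{m-1,\pi}+u$. Let $y_r$ be the service that the $r$-th one receives in this run up to that time. The link has one server, so $\sum_r y_r\le u$.

If $Y_r>y_r$ for all $r$, then by causality this is the actual run. In that case $H_{m,\pi}>H_{m-1,\pi}+u$, since $v_m$ has no other incoming link. By the NBU property, this happens with conditional probability
$$\prod_r\bar F_m(y_r)\ge\bar F_m\Big(\sum_r y_r\Big)\ge\bar F_m(u).$$
Hence $H_{m,\pi}\ge_{\rm st}H_{m-1,\pi}+X_m$, with $X_m$ independent of $H_{m-1,\pi}$. Iterating over $m$ proves the claim.

*Step 2: $H_{k,Q}\le_{\rm st}h+S+S'$.* Condition on the history up to $H_{m-1,Q}$. Link $(v_{m-1},v_m)$ is then either free or has spent some time $w$ on a transmission. In the latter case, the remaining time has tail
$$\bar F_m(w+u)/\bar F_m(w)\le\bar F_m(u).$$
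By Lemma 3, the link starts a recent packet as soon as it is free, and this transmission takes an independent time. Hence $H_{m,Q}\le_{\rm st}H_{m-1,Q}+X_m+X'_m$, with independent summands. Again, iterate over $m$.

*Step 3: Integration over $x$.* For any policy, $U_{j,\pi}(t)\le x$ holds exactly when $H_{k,\pi}(x)>t$. Therefore
$$\Delta_{j,\pi}(t)=\int_0^t\mathbf 1\{H_{k,\pi}(x)>t\}\,dx.$$
Since $H_{k,\pi}(x)\ge x$, exchanging the order of integration gives
$$\int_0^T\Delta_{j,\pi}(t)\,dt=\int_0^T\big(\min\{H_{k,\pi}(x),T\}-x\big)\,dx.\tag{2}$$
By Steps 1 and 2, for every $x$,
$$\begin{aligned}\mathbb E\min\{H_{k,Q},T\}&\le\mathbb E\min\{h+S+S',T\}\\&\le\mathbb E\min\{h+S,T\}+\mathbb E[S']\\&\le\mathbb E\min\{H_{k,\pi},T\}+\mathbb E[S'].\end{aligned}$$
Integrating over $x\in[0,T]$, using (2) for both policies, and dividing by $T$ proves the theorem. ∎

## Appendix C: Proof of Theorem 3

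We use the coupling of [1], giving the $n$-th transmission on each link the same duration under $Q$ and $\pi$. Suppose that link $(i,j)$ holds $q$ packets, including any in service. At an instant with $d\in\{0,1\}$ deliveries on the link and $r$ arrivals at node $i$, this number becomes
$$\min\{q-d+r,\;B_{ij}+1\}.$$
A free link starts a transmission exactly when this number is positive. These rules do not depend on which packets are chosen, so transmissions occupy the same time intervals under both policies.

Now take a route under $\pi$, with nodes $v_m$ and times $t_m$ as in Appendix A. Its $m$-th hop occupies an interval $[\tau_m,t_m]$ with $\tau_m\ge t_{m-1}$. The same link is free at $\tau_m$ under $Q$. By Lemma 3, if $U_{v_{m-1},Q}(t_{m-1})>0$, the link starts a packet generated no earlier than this time by $\tau_m$, and so delivers it by $t_m$. Hence
$$U_{v_{m-1},Q}(t_{m-1})\le U_{v_m,Q}(t_m).$$
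Thus (1) holds with $Q$ in place of $P$, and $\mathbf\Delta_Q\le\mathbf\Delta_\pi$ on every sample path. Since $Q\in\Pi_{npwc}$, both assertions follow. ∎
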